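\documentclass[11pt]{amsart}

\title{Hypercyclic commutator maps on unital $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[UKenglish]{babel}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\begin{document}

\begin{abstract}
We study dense orbits of commutator maps $S \mapsto TS-ST$. The main result is that the Cuntz algebra $\cO_\infty$ contains an element whose commutator map is hypercyclic, and even mixing, on the whole algebra in the norm topology. It follows that a unital, simple, separable, nuclear, $\cZ$-stable $C^*$-algebra has a hypercyclic derivation exactly when it is purely infinite. We also prove that no commutator map on a Banach ideal of operators, and no derivation of a $C^*$-algebra, is frequently hypercyclic or chaotic, and we answer two questions of Gilmore, Saksman and Tylli.
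\end{abstract}

\maketitle

\section{Introduction}

Let $\cA$ be a complex Banach algebra, for instance the algebra $\mathscr{L}(X)$ of bounded operators on a Banach space $X$. Each $T \in \cA$ gives rise to a \emph{commutator map}, or inner derivation,
\begin{equation*}
\Delta_T(S) = [T,S] = TS - ST, \quad S \in \cA.
\end{equation*}
An operator is called \emph{hypercyclic} if it has a dense orbit. Thus $\Delta_T$ is hypercyclic on $\cA$ if for some $S$ the iterated commutators
\begin{equation*}
S, \quad [T,S], \quad [T,[T,S]], \quad \dotsc
\end{equation*}
are dense in $\cA$. Our aim is to show that this can happen in a unital $C^*$-algebra, and to find out which of the stronger forms of hypercyclicity a commutator map can have.

The dynamics of commutator maps was first studied by Gilmore, Saksman and Tylli~\cite{GST17}, who were motivated by work on hypercyclic and frequently hypercyclic multiplication operators~\cite{BMP04,BGE12}. They found several obstructions, and they proved that no multiple of the backward shift $B$ induces a hypercyclic commutator map on the compact operators $\mathscr{K}(\ell^2)$. They asked whether a commutator map can be hypercyclic on a separable Banach ideal, whether one can be hypercyclic on $\mathscr{L}(\ell^2)$ in the strong operator topology, and whether $\Delta_B$ is supercyclic on $\mathscr{K}(\ell^2)$. Gilmore~\cite{Gil19} gave hypercyclic maps $S \mapsto T_1S - ST_2$ with $T_1 \neq T_2$ on ideals, and he showed that certain Banach algebras carry no hypercyclic elementary operator at all.

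There are good reasons for passing to ideals or to weaker topologies, since in the presence of a unit even the range of $\Delta_T$ tends to be small. The unit is never a commutator, by the Wintner--Wielandt theorem. Anderson~\cite{And73} found $T \in \mathscr{L}(\ell^2)$ for which the unit lies in the closure of the range of $\Delta_T$, but Stampfli~\cite{Sta73} proved that the quotient of $\mathscr{L}(\ell^2)$ by this closure is always non-separable. We are not aware of an earlier example of a hypercyclic derivation on any unital Banach algebra.

Our main result, Theorem~\ref{thm:main}, is that \emph{there is an element $T$ of the Cuntz algebra $\cO_\infty$ such that $\Delta_T$ is mixing, and hence hypercyclic, on $\cO_\infty$ in the norm topology}. The same element works on $\cA \otimes \cO_\infty$ for every separable $C^*$-algebra $\cA$. In particular, all the Cuntz algebras $\cO_n$ carry hypercyclic commutator maps, and among the unital, simple, separable, nuclear, $\cZ$-stable $C^*$-algebras this property characterises the purely infinite ones. The theorem also gives a positive answer to the question about the strong operator topology. We do not treat the existence question for ideals of compact operators.

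We begin with the negative results. In Section~\ref{sec:freq} we prove that, whatever the Banach space, a commutator map on a Banach ideal is never frequently hypercyclic or chaotic, and that the same holds for derivations of $C^*$-algebras. So the main theorem cannot be strengthened in these directions. In Section~\ref{sec:shift} we show that $\Delta_B$ is not supercyclic. Sections~\ref{sec:cuntz} and~\ref{sec:main} contain the proof of the main theorem and can be read directly after Section~\ref{sec:bg}.

\section{Background and Setting} \label{sec:bg}

All spaces and algebras are complex and nonzero. We refer to \cite{BM09} and \cite{GEP11} for linear dynamics. An operator $\delta$ on a Banach space is \emph{mixing} if for all nonempty open sets $U$ and $V$ one has $\delta^n(U) \cap V \neq \varnothing$ for all large $n$. On a separable space a mixing operator is hypercyclic, by Birkhoff's transitivity theorem. The operator is \emph{supercyclic} if the scalar multiples of the points of some orbit are dense, and \emph{chaotic} if it is hypercyclic and has a dense set of periodic points. It is \emph{frequently hypercyclic} if some orbit visits every nonempty open set along a set of times of positive lower density. Replacing lower density by the \emph{upper Banach density}
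\begin{equation*}
\overline{\mathrm{Bd}}(\mathcal{R}) = \lim_{N \to \infty} \, \sup_{m \geq 0} \frac{\# \left( \mathcal{R} \cap [m, m+N) \right)}{N}
\end{equation*}
gives the weaker notion of \emph{reiterative hypercyclicity}~\cite{BMPP16}.

Banach ideals $J \subset \mathscr{L}(X)$ are understood as in~\cite{GST17}. We only use that $J$ is an ideal which contains the rank one operators and whose norm dominates the operator norm.

A \emph{derivation} of a Banach algebra is a bounded linear map $\delta$ satisfying $\delta(YY') = \delta(Y)Y' + Y\delta(Y')$. By theorems of Kadison and Sakai, if $\delta$ is a derivation of a $C^*$-algebra and $\pi$ is a representation on a Hilbert space $\mathcal{H}$, then $\pi \delta = \Delta_T \pi$ for some $T \in \mathscr{L}(\mathcal{H})$. Moreover, every derivation of a simple unital $C^*$-algebra is inner (see \cite[Section 4.1]{Sak71}).

The Cuntz algebra $\cO = \cO_\infty$ is the $C^*$-algebra generated by isometries $s_1, s_2, \dotsc$ with mutually orthogonal ranges. It is unital, simple, separable, nuclear and purely infinite. We write $[e] \in K_0(\cO) \cong \mathbb{Z}$ for the class of an idempotent $e$. The following facts are all that we need. The first three can also be found in \cite[Chapters 4 and 7]{Ror02}.

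\begin{enumerate}
\item[(O1)] Nonzero projections of $\cO$ with the same class are Murray--von Neumann equivalent. Every nonzero projection $p$ has a nonzero proper subprojection of any prescribed class, and the unitary group of $p \cO p$ is connected (Cuntz~\cite{Cun81}).

\item[(O2)] Every self-adjoint element of $\cO$ is a limit of self-adjoint elements with finite spectrum (Zhang~\cite{Zha90}).

\item[(O3)] $\cO \cong \cO \otimes \cO \cong \bigotimes_{k=1}^\infty \cO$, and $\cA \cong \cA \otimes \cO$ for every simple, separable, nuclear, purely infinite $C^*$-algebra $\cA$ (Kirchberg, see \cite{KP00}).

\item[(O4)] A self-adjoint element of $\cO$ whose spectrum is an interval containing $0$ is a limit of nilpotent elements of $\cO$ (Skoufranis~\cite[Theorem 2.8]{Sko14}, following the theorem of Herrero~\cite{Her74} for $\mathscr{L}(\ell^2)$).
\end{enumerate}

\section{Absence of Frequently Hypercyclic Commutator Maps} \label{sec:freq}

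In this section we show that for every commutator map there is a ball which all orbits visit only rarely.

\begin{thm} \label{thm:freq}
Let $X$ be a Banach space and $T \in \mathscr{L}(X)$. Then there are a rank one operator $R$ and $\varepsilon > 0$ such that
\begin{equation*}
\overline{\mathrm{Bd}} \{ n \geq 0 : \norm{\Delta_T^n(S) - R} \leq \varepsilon \} = 0 \quad \text{for all } S \in \mathscr{L}(X).
\end{equation*}
Likewise, for every derivation of a $C^*$-algebra there is a ball of positive radius which each orbit visits along a set of upper Banach density zero.
\end{thm}

The proof uses local spectral subspaces. For an operator $\delta$ on a Banach space $M$, $\lambda \in \mathbb{C}$ and $\rho > 0$ we put
\begin{equation*}
E(\lambda, \rho) = \Big\{ Y \in M : \sup_{m \geq 0} \rho^{-m} \norm{(\delta - \lambda)^m Y} < \infty \Big\},
\end{equation*}
and we let $M_\rho$ be the norm closed linear span of the spaces $E(\lambda,\rho)$ with $|\lambda| = 1$. For a derivation this span cannot be large.

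\begin{lem} \label{lem:small}
Let $\delta$ be a derivation of a Banach algebra $M$ and let $\rho = 1/40$. Then $Y M_\rho Y' = \{0\}$ for some nonzero $Y, Y' \in M$.
\end{lem}

\begin{proof}
The Leibniz formula
\begin{equation*}
(\delta - \lambda - \mu)^m (YY') = \sum_{j=0}^m \binom{m}{j} (\delta - \lambda)^j (Y) \, (\delta - \mu)^{m-j}(Y')
\end{equation*}
shows that $E(\lambda,r)E(\mu,s) \subset E(\lambda+\mu, r+s)$. Since $\delta - \lambda$ is bounded below by $|\lambda| - \norm{\delta}$, we also have
\begin{equation} \label{eq:bound}
E(\lambda,r) \neq \{0\} \quad \Longrightarrow \quad |\lambda| \leq \norm{\delta} + r.
\end{equation}
Suppose that the lemma fails. Then for any nonzero $Y, Y' \in M$ there are $\nu$ with $|\nu|=1$ and $U \in E(\nu,\rho)$ such that $YUY' \neq 0$.

In particular, we can choose unimodular $\lambda,\mu$, a nonzero $Y \in E(\lambda,\rho)$, and $Y' \in E(\mu,\rho)$ with $YY'Y \neq 0$. If $|\lambda + \mu| \geq 1/2$, then
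\begin{equation*}
|2\lambda + \mu|^2 = 1 + 2|\lambda+\mu|^2 \geq 3/2.
\end{equation*}
If $|\lambda+\mu| < 1/2$, take $U \in E(\nu,\rho)$ as above. Then $YU$ and $UY'$ are nonzero and
\begin{equation*}
|\lambda+\nu|^2 + |\nu+\mu|^2 \geq 4 - 2|\lambda+\mu| \geq 3.
\end{equation*}
In either case $E(\lambda_0,r_0) \neq \{0\}$ for $r_0 = 3\rho$ and some $\lambda_0$ with $|\lambda_0| \geq 6/5$.

Given a nonzero $Y_k \in E(\lambda_k,r_k)$, we obtain in the same way a nonzero element $Y_{k+1} = Y_k U_k Y_k$ of $E(\lambda_{k+1}, r_{k+1})$, where $|\lambda_{k+1}| \geq 2|\lambda_k| - 1$ and $r_{k+1} = 2r_k + \rho$. By induction $|\lambda_k| \geq 1 + 2^k/5$ and $r_k = 2^k/10 - \rho$. For large $k$ this contradicts \eqref{eq:bound}.
\end{proof}

We next show that frequent visits to a ball produce elements of $M_\rho$. The construction of spectral subspaces from two-sided orbits of moderate growth goes back to Wermer~\cite{Wer52} (see also Atzmon~\cite{Atz84}). Weak$^*$ limits were used to study reiterative recurrence of adjoint operators by Grivaux and L\'opez-Mart\'inez~\cite{GLM23}. The growth we meet is irregular, so we need the multiplier theorem of Beurling and Malliavin~\cite{BM62} in the following form (see \cite{MNH06}): \emph{if $w \colon \mathbb{R} \to [0,\infty)$ is Lipschitz and $\int w(t)(1+t^2)^{-1} dt < \infty$, then for each $a > 0$ there is a nonzero entire function $\varphi$ of exponential type at most $a$ such that $|\varphi| \leq e^{-w}$ on $\mathbb{R}$.}

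\begin{prop} \label{prop:large}
Let $\delta$ be a weak$^*$ continuous operator on a dual Banach space $M$ and let $D \subset M$ be a closed ball. Suppose that for some $S \in M$ the set $\mathcal{R} = \{ n \geq 0 : \delta^n S \in D\}$ has positive upper Banach density. Then $D \cap M_\rho \neq \varnothing$ for every $\rho > 0$.
\end{prop}

\begin{proof}
We first construct a two-sided orbit through $D$. Let $\omega \in \{0,1\}^{\mathbb{Z}}$ be the indicator function of $\mathcal{R}$ and let $\sigma$ be the shift. Average the point masses at $\sigma^n \omega$ over longer and longer intervals on which the density of $\mathcal{R}$ is bounded below, and take a weak$^*$ limit. This gives a $\sigma$-invariant probability measure which is carried by the limit points of $(\sigma^n\omega)_{n \geq 0}$ and gives positive mass to $\Omega = \{x : x_0 = 1\}$.

By Poincar\'e recurrence, for almost every $x \in \Omega$ the set $\{n : x_n = 1\}$ can be listed as $\dotsb < r_{-1} < r_0 = 0 < r_1 < \dotsb$. The first return map preserves the conditional measure on $\Omega$. So the gaps $g_k = r_{k+1} - r_k$ are identically distributed, and by Kac's lemma they have finite mean. Since $\sum_{k \geq 1} \min(g/k,1)^2 \leq 2g$ for $g \in \mathbb{N}$, the sum $\sum_{k \neq 0} \min(g_k/|k|,1)^2$ has finite mean too. We can therefore fix $x \in \Omega$ such that
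\begin{equation} \label{eq:gaps}
\sum_{k \neq 0} \frac{g_k^2}{k^2} < \infty
\end{equation}
and $x = \lim_i \sigma^{m_i}\omega$ for some sequence $m_i \to \infty$.

For each $k$ we have $m_i + r_k \in \mathcal{R}$ for all large $i$. Hence for each $n \in \mathbb{Z}$ the weak$^*$ limit $U_n$ of $\delta^{m_i+n}S$ along a fixed free ultrafilter exists. We have $U_0 \in D$, $\delta U_n = U_{n+1}$ and
\begin{equation*}
\norm{U_n} \leq C_0 e^{b g_k} \quad \text{for } r_k \leq n < r_{k+1},
\end{equation*}
where $C_0 = \sup_{Y \in D} \norm{Y}$ and $e^b = \max(e, \norm{\delta})$.

Now define
\begin{equation*}
w(t) = \log(1+t^2) + b \sup_{k \in \mathbb{Z}} \left( 2g_k - |t - r_k| \right)_+ .
\end{equation*}
The $k$th function in the supremum has integral $4g_k^2$ and is at least $g_k$ on $[r_k,r_{k+1}]$. For large $|k|$ it is supported in $|t| \geq |k|/2$, because $|r_k| \geq |k|$ and $g_k = o(|k|)$. Thus $w$ is finite and Lipschitz with constant $L = b+1$, the integral $\int w(t)(1+t^2)^{-1}dt$ converges by \eqref{eq:gaps}, and
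\begin{equation} \label{eq:summable}
\sum_{n \in \mathbb{Z}} e^{-w(n)} \norm{U_n} < \infty.
\end{equation}

Apply the multiplier theorem to $2w$ with $a = \rho^2/(1+e^{2L})$. After a real translation and a normalisation we have $\varphi(0) = 1$ and $|\varphi| \leq Ce^{-2w}$ on $\mathbb{R}$ for some $C$. Put $\nabla \varphi(t) = \varphi(t-1) - \varphi(t)$. Bernstein's inequality gives $|\nabla^m \varphi| \leq Ca^m$ on $\mathbb{R}$, while the Lipschitz condition gives $|\nabla^m \varphi| \leq C(1+e^{2L})^m e^{-2w}$. The geometric mean of these two bounds is
\begin{equation} \label{eq:mean}
|\nabla^m \varphi| \leq C \rho^m e^{-w}, \quad m \geq 0.
\end{equation}
For $|\lambda| = 1$ let $Y_\lambda = \sum_{n} \varphi(n) \lambda^{-n} U_n$. Then
\begin{equation*}
(\delta - \lambda)^m Y_\lambda = \lambda^m \sum_{n \in \mathbb{Z}} \nabla^m\varphi(n) \lambda^{-n} U_n,
\end{equation*}
so $Y_\lambda \in E(\lambda,\rho)$ by \eqref{eq:summable} and \eqref{eq:mean}. The function $\lambda \mapsto Y_\lambda$ is norm continuous and its mean over the unit circle is $U_0$. Hence $U_0 \in D \cap M_\rho$.
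\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:freq}]
Let $\rho = 1/40$. The algebra $M = \mathscr{L}(X^*)$ is the dual of the projective tensor product of $X^*$ and $X$. The derivation $\delta = -\Delta_{T^*}$ is weak$^*$ continuous on $M$, and $(\Delta_T S)^* = \delta(S^*)$. If the first assertion fails, then Proposition~\ref{prop:large} shows that $M_\rho$ contains $R^*$ for every rank one operator $R = x^* \otimes x$. For nonzero $Y,Y' \in M$ the vector
\begin{equation*}
Y R^* Y' y^* = \langle Y'y^*, x \rangle \, Yx^*
\end{equation*}
is nonzero for suitable $x$, $x^*$ and $y^*$. This contradicts Lemma~\ref{lem:small}.

For a derivation $\delta$ of a $C^*$-algebra $\cA$, take an irreducible representation $\pi$ on $\mathcal{H}$ and $T \in \mathscr{L}(\mathcal{H})$ with $\pi\delta = \Delta_T\pi$. If the second assertion fails, then Proposition~\ref{prop:large}, applied to $\Delta_T$ on $M = \mathscr{L}(\mathcal{H})$, gives $\pi(\cA) \subset M_\rho$. By irreducibility $Y\pi(\cA)Y' \neq \{0\}$ for all nonzero $Y,Y' \in M$, which again contradicts Lemma~\ref{lem:small}.
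\end{proof}

\begin{cor} \label{cor:freq}
Let $\delta$ be a commutator map $\Delta_T$ on a separable Banach ideal of $\mathscr{L}(X)$, or a derivation of a separable $C^*$-algebra. Then $\delta$ is not reiteratively hypercyclic, frequently hypercyclic or chaotic, and it has no invariant Borel probability measure of full support.
\end{cor}

\begin{proof}
Each of these properties implies that every nonempty open set is visited by some orbit with positive upper Banach density. For the last one this follows from the pointwise ergodic theorem. The ball in Theorem~\ref{thm:freq} contains a nonempty open subset of the ideal or of the $C^*$-algebra.
\end{proof}

\section{Supercyclicity and the Backward Shift} \label{sec:shift}

Here we answer the supercyclicity question of~\cite{GST17}. As in that paper, the diagonals of a matrix are encoded by power series. For $A = (a_{i,j}) \in \mathscr{L}(\ell^2)$ one has $(\Delta_B A)_{i,j} = a_{i+1,j} - a_{i,j-1}$, where $a_{i,0} = 0$. By iteration,
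\begin{align}
\sum_{k \geq 1} (\Delta_B^n A)_{k,k} \, z^{k-1} &= (1-z)^n \sum_{k \geq 1} a_{k+n,k} \, z^{k-1}, \quad |z|<1, \label{eq:diag} \\
(\Delta_B^n A)_{k,k+n} &= \sum_{j=0}^n (-1)^{n-j} \binom{n}{j} a_{k+j,k+j}. \label{eq:super}
\end{align}
The first identity is the one used in~\cite{GST17}. The second will control the scalar factor.

\begin{thm} \label{thm:shift}
The map $\Delta_B$ is not supercyclic on $\mathscr{K}(\ell^2)$, nor on any other Banach ideal of $\mathscr{L}(\ell^2)$.
\end{thm}

\begin{proof}
Put $m = 60$, $K = 1 + 2(4+m)e^m$, $\varepsilon = 1/(2K)$ and $P = e_1 \otimes e_1$. A dense set remains dense when finitely many lines are removed from it. So if $\Delta_B$ is supercyclic, there are $A = (a_{i,j})$, $c \in \mathbb{C}$ and $n > m$ with
\begin{equation} \label{eq:near}
\norm{A - P} < \varepsilon, \qquad \norm{c\Delta_B^n A - P} < \varepsilon.
\end{equation}

We first bound $c$. Let $r = 1 - m/n$ and $q(z) = (1-z)/(1-rz)$, and consider
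\begin{equation*}
u(z) = (1-rz)^{2-n} = \sum_{k \geq 1} u_k z^{k-1}, \qquad p(z) = (1-z)^n u(z) = \sum_{k \geq 1} p_k z^{k-1}.
\end{equation*}
Then $p_1 = 1$ and $\sum |u_k| = (n/m)^{n-2}$. On the closed unit disc we have $|q| \leq 2/(1+r) \leq e^{m/n}$, and therefore
\begin{equation*}
|p'| = \left| 2(1-z)q^{n-2} + (n-2)(1-r)q^{n-1} \right| \leq (4+m)e^m.
\end{equation*}
Parseval's identity and the Cauchy--Schwarz inequality give $\sum |p_k| \leq K$. By \eqref{eq:super} and \eqref{eq:near},
\begin{equation*}
\frac{|c|}{2} \leq \Big| c\sum_{k} p_k a_{k,k} \Big| = \Big| \sum_k u_k (c\Delta_B^n A)_{k,k+n} \Big| \leq \varepsilon (n/m)^{n-2},
\end{equation*}
whence $|c| \leq (n/m)^n$.

Now let $h(z) = \sum_k (c\Delta_B^n A)_{k,k} z^{k-1}$. By \eqref{eq:diag} and \eqref{eq:near} we have $|h(0)| \geq 1/2$ and
\begin{equation*}
(1-|z|) |h(z)| \leq 2 \min \left( 1, (n|1-z|/m)^n \right), \quad |z| < 1.
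\end{equation*}
On the disc $|z - 1/3| \leq 2/3$ one has $|1-z|^2 \leq 4(1-|z|)$. Hence $g = (1-z)^2h$ extends continuously to this disc and satisfies $|g| \leq 8$ there. Moreover, $|g| \leq 8e^{-n}$ on the boundary arc where $|1-z| \leq m/(en)$. This arc has length at least $2m/(en)$, so its harmonic measure at $0$ is at least $m/(2\pi e n) \geq m/(18n)$. Since $\log|g|$ is subharmonic,
\begin{equation*}
1/2 \leq |g(0)| \leq 8e^{-m/18} < 1/3,
\end{equation*}
which is impossible.
\end{proof}

\section{Idempotents and Nilpotents in the Cuntz Algebra} \label{sec:cuntz}

This section provides the two ingredients of the main construction. The first is a commutator map whose expanding eigenvectors add up to an element close to the unit. It comes from a family of nonzero idempotents with sum zero. On Hilbert space such families are known from Pearcy and Topping~\cite{PT67} and Bart, Ehrhardt and Silbermann~\cite{BES94}. We need to control their classes in $K_0(\cO)$.

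\begin{lem} \label{lem:idem}
There are nonzero idempotents $e_1, \dotsc, e_m \in \cO$ such that $\sum_j e_j = 0$ and $\sum_j [e_j] = [1]$.
\end{lem}

\begin{proof}
Let $\mathcal{N}$ be the set of elements $ex(1-e)$, where $x \in \cO$ and $e$ is an idempotent. It is invariant under scalar multiples and under conjugation by invertible elements. Write $\equiv$ for congruence modulo its linear span. We first show that this span is $\cO$.

Let $p,q$ be orthogonal projections, $v \in q\cO p$ and $y \in p \cO q$. Then $(1+v)^{-1} = 1-v$, and the elements $y$, $vyv$ and
\begin{equation*}
(1+v)y(1-v) = y + vy - yv - vyv
\end{equation*}
belong to $\mathcal{N}$. Thus $vy \equiv yv$. The choice $v = s_1s_2^*$, $y = s_2xs_1^*$ gives $s_1xs_1^* \equiv s_2xs_2^*$ for every $x$. If $x = pxp$ and $p$ is orthogonal to $s_is_i^*$, then the choice $v = s_ip$, $y = xs_i^*$ gives $x \equiv s_ixs_i^*$.

Split an arbitrary $x \in \cO$ into four blocks with respect to $s_1s_1^*$. By the preceding paragraph, each diagonal block $x'$ satisfies $x' \equiv s_1x's_1^*$. So does each off-diagonal block, as both sides then lie in $\mathcal{N}$. Hence $\Phi(x) = s_1xs_1^* + s_2xs_2^* \equiv 2x$ for all $x$. Since $\norm{\Phi} = 1$, the map $x \mapsto 2x - \Phi(x)$ is onto, and so $\mathcal{N}$ spans $\cO$.

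If $y = ex(1-e)$, then $e+y$ is an idempotent homotopic to $e$. Thus $1+y = (e+y) + (1-e)$ is a sum of two idempotents of total class $[1]$. By (O1) there is a projection $q$ with $[q] = -[1]$. Choose $k \geq 1$ such that every linear combination of $1$ and $q$ is a sum of $k$ elements of $\mathcal{N}$, and write $-k - (k-1)q = y_1 + \dotsb + y_k$ with $y_i \in \mathcal{N}$. Then
\begin{equation*}
0 = \sum_{i=1}^k (1+y_i) + (k-1)q
\end{equation*}
is a sum of idempotents of total class $k[1] - (k-1)[1] = [1]$. It remains to discard those which are zero.
\end{proof}

\begin{prop} \label{prop:expand}
There is a non-degenerate compact interval $\Sigma \subset \mathbb{R}$ with the following property. For each $\varepsilon > 0$ there are $H, W \in \cO$ such that
\begin{enumerate}[\upshape (i)]
\item $H$ is similar in $\cO$ to a self-adjoint element with spectrum $\Sigma$,
\item $W$ is a finite sum of eigenvectors of $\Delta_H$ whose eigenvalues have modulus at least $3$,
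\item $\norm{W - 1} \leq \varepsilon$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $e_1,\dotsc,e_m$ from Lemma~\ref{lem:idem}. By (O1) there are nonzero, mutually orthogonal projections $p_j$ with sum $1$ and $[p_j] = [e_j]$. Each $e_j$ is similar to a nonzero projection, so (O1) also gives $u_j \in p_j\cO$ and $v_j \in \cO p_j$ with $u_jv_j = p_j$ and $v_ju_j = e_j$. Put $u = \sum u_j$, $v = \sum v_j$ and $E = uv$. Since $vu = \sum e_j = 0$ we have $E^2 = 0$, while $p_jEp_j = p_j$ for all $j$.

Choose a self-adjoint $h \in \cO$ with spectrum $[0,3]$, for instance an affine function of $s_1 + s_1^*$. In $\cO \otimes \cO \cong \cO$ define
\begin{equation*}
H' = \sum_{j=1}^m 3j \, p_j \otimes 1 + 1 \otimes h, \qquad W' = (1-E) \otimes 1 = -\sum_{i \neq j} p_iEp_j \otimes 1.
\end{equation*}
The spectrum of $H'$ is $\Sigma = [3,3m+3]$, and $\Delta_{H'}$ multiplies $p_iEp_j \otimes 1$ by $3(i-j)$. So (i) and (ii) hold for $H'$ and $W'$, and they are preserved by conjugation.

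Let $G = (1+\varepsilon^{-2}E^*E)^{1/2}$. Then $E^*G^2E = E^*E \leq \varepsilon^2G^2$, that is $\norm{GEG^{-1}} \leq \varepsilon$. Conjugating $H'$ and $W'$ by $G \otimes 1$ therefore gives (iii).
\end{proof}

The second ingredient is a version of (O4) with an analytic parameter. By (O4), an element $H$ as above is close to the sum of $\lambda$ and a nilpotent for each $\lambda \in \Sigma$. We need the nilpotent to be an entire function of $\lambda$. To arrange this we use the M\"obius maps
\begin{equation*}
\phi_t(x) = \frac{x+t}{1+tx}, \quad -1<t<1,
\end{equation*}
which are increasing homeomorphisms of $[-1,1]$.

\begin{lem} \label{lem:path}
Let $H \in \cO$ be self-adjoint with spectrum $[-1,1]$, let $0<r<1$ and let $\varepsilon>0$. Then there is a continuous path $(u_t)_{|t| \leq r}$ of unitaries in $\cO$ such that $u_0 = 1$ and $\norm{u_t\phi_t(H)u_t^* - H} < \varepsilon$ for $|t| \leq r$.
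\end{lem}

\begin{proof}
Put $\gamma = \varepsilon/5$ and fix points $-1 = y_0 < \dotsb < y_L = 1$ with gaps at most $\gamma$. Let $\eta > 0$. By (O2) there are points $-1<x_0<\dotsb<x_M<1$ and nonzero projections $p_i$ with sum $1$ such that $\norm{H - \sum x_ip_i} < \eta$. Every point of $[-1,1]$ is then within $\eta$ of some $x_i$. After moving the $x_i$ slightly, we may assume that the solutions $t$ of the equations $\phi_t(x_i) = y_j$, for $0 \leq i \leq M$ and $0<j<L$, are pairwise distinct and different from $\pm r$.

For $1 \leq i \leq M$ choose a proper subprojection $p_i'$ of $p_i$ of class $[p_i] + \dotsb + [p_M]$, and let $p_0' = p_{M+1}' = 0$. The projections $q_i = p_i - p_i' + p_{i+1}'$ are nonzero and have sum $1$, and $[q_i] = 0$ for $i \geq 1$. The element $H_0 = \sum x_iq_i$ is within $3\eta$ of $H$. We take $\eta$ so small that, for all $|t| \leq r$, we have $\norm{\phi_t(H) - \phi_t(H_0)} < \gamma/2$ and each interval $[y_j,y_{j+1})$ contains some $\phi_t(x_i)$.

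For $|t| \leq r$ and $0 \leq j < L$ define
\begin{equation*}
Q_j(t) = \sum_{i \,:\, y_j \leq \phi_t(x_i) < y_{j+1}} q_i, \qquad h_t = \sum_{j=0}^{L-1} y_jQ_j(t).
\end{equation*}
Then $\norm{h_t - \phi_t(H_0)} \leq \gamma$. All the $Q_j(t)$ are nonzero, and $q_0 \leq Q_0(t)$ because $\phi_t$ is increasing. Hence the classes $[Q_j(t)]$ do not depend on $t$.

The function $t \mapsto h_t$ is a step function with finitely many jumps. Consider a jump, with values $h_-$ before and $h_+$ after it. Only two adjacent projections $Q_{j-1}$ and $Q_j$ change, and their sum $Q$ does not. By (O1) there is a path of unitaries $w_s \in Q\cO Q + (1-Q)$, $0 \leq s \leq 1$, with $w_0 = 1$ and $w_1h_-w_1^* = h_+$. The elements $w_sh_-w_s^*$ and $h_\pm$ commute with $Q$ and agree on $1-Q$, and their compressions by $Q$ lie between $y_{j-1}Q$ and $y_jQ$. So $\norm{w_sh_-w_s^* - h_\pm} \leq \gamma$.

Run through these paths, one after another, during disjoint short intervals around the jumps. Their accumulated product is a continuous unitary path $v_t$ with $\norm{v_th_{-r}v_t^* - h_t} \leq \gamma$. Thus $\norm{v_t^*\phi_t(H)v_t - h_{-r}} < 5\gamma/2$ for all $|t| \leq r$. Since $\phi_0(H) = H$, the path $u_t = v_0v_t^*$ has the required properties.
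\end{proof}

\begin{prop} \label{prop:nil}
Let $H \in \cO$ be similar to a self-adjoint element whose spectrum is a non-degenerate interval $\Sigma$, and let $\varepsilon>0$. Then there are an entire function $N \colon \mathbb{C} \to \cO$ and $d \in \mathbb{N}$ such that $N(\lambda)^d = 0$ for all $\lambda \in \mathbb{C}$ and
\begin{equation*}
\sup_{\lambda \in \Sigma} \norm{\lambda + N(\lambda) - H} < \varepsilon.
\end{equation*}
\end{prop}

\begin{proof}
As $\varepsilon$ is arbitrary, a similarity and an affine change of variable reduce us to the case where $H$ is self-adjoint and $\Sigma = [-1,1]$. Fix $r \in (0,1)$ with $1-r < \varepsilon/2$, and take $(u_t)$ from Lemma~\ref{lem:path} with $\varepsilon/2$ in place of $\varepsilon$.

This path is homotopic to the constant $1$ in the invertible group of $C([-r,r],\cO)$, so it is a finite product of exponentials in that algebra. Approximate the exponents uniformly by polynomials with coefficients in $\cO$. We obtain an entire function $G$ with invertible values such that
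\begin{equation*}
\sup_{|t| \leq r} \norm{G(t)\phi_t(H)G(t)^{-1} - H} < \varepsilon/2.
\end{equation*}
The inequality persists when $\phi_t(H)$ is replaced by $\phi_t(Q) = (Q+t)(1+tQ)^{-1}$, provided that $Q$ is close enough to $H$. By (O4) we can choose such a $Q$ with $Q^d = 0$ for some $d$. Then
\begin{equation*}
P(t) = \phi_t(Q) - t = (1-t^2) \sum_{k=1}^{d-1} (-t)^{k-1}Q^k
\end{equation*}
is a polynomial in $t$, and $P(t)^d = 0$ for all $t \in \mathbb{C}$. Put $N(\lambda) = G(r\lambda)P(r\lambda)G(r\lambda)^{-1}$. For $\lambda \in [-1,1]$ we have
\begin{equation*}
\lambda + N(\lambda) = (1-r)\lambda + G(r\lambda)\phi_{r\lambda}(Q)G(r\lambda)^{-1},
\end{equation*}
and the estimate follows.
\end{proof}

\section{A Hypercyclic Commutator Map on the Cuntz Algebra} \label{sec:main}

We now prove the main theorem. The usual criteria for mixing require small approximate preimages for a dense set of vectors. For a derivation with dense generalised kernel, it is enough to find such preimages for the unit.

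\begin{lem} \label{lem:criterion}
Let $\delta$ be a derivation of a unital Banach algebra $\cB$. Suppose that
\begin{enumerate}[\upshape (a)]
\item $\bigcup_{m \geq 1} \ker \delta^m$ is dense in $\cB$,
\item there are $V_n \in \cB$ with $\norm{V_n} \leq 2^{-n}$ and $\delta^n V_n \to 1$.
\end{enumerate}
Then for each $Y \in \bigcup_m \ker \delta^m$ there are $U_n \to 0$ with $\delta^nU_n \to Y$. Consequently $\delta$ is mixing.
\end{lem}

\begin{proof}
Let $\delta^mY = 0$ and put
\begin{equation*}
U_n = \sum_{j=0}^{m-1} \binom{-n}{j} \delta^j(Y) \, \delta^{m-j}(V_{n+m}).
\end{equation*}
Then $\norm{U_n} = O(n^m2^{-n})$. By the Leibniz formula and the identity $(1+z)^n(1+z)^{-n} = 1$,
\begin{equation*}
\delta^nU_n = \sum_{k=0}^{m-1} \sum_{i+j=k} \binom{n}{i}\binom{-n}{j} \delta^k(Y) \, \delta^{n+m-k}(V_{n+m}) = Y\delta^{n+m}(V_{n+m}),
\end{equation*}
which tends to $Y$. If $Y'$ also lies in the generalised kernel, then $Y'+U_n \to Y'$ and $\delta^n(Y'+U_n) \to Y$. Together with (a) this shows that $\delta$ is mixing.
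\end{proof}

Condition (a) asks $T$ to resemble a nilpotent, whereas (b) forces it to have a large spectrum. We reconcile the two by moving the spectrum repeatedly into new tensor factors. If $H$ and $H'$ are given by Proposition~\ref{prop:expand} and lie in commuting copies of $\cO$, then Proposition~\ref{prop:nil} allows us to replace $H$ by the nearby element $H' + N(H')$. The commutator map of the new element is nilpotent on the first copy, and it has expanding generalised eigenvectors in the second. Each such stage provides (b) for a finite range of times $n$. We interleave two constructions of this kind so that the ranges cover all large $n$.

\begin{thm} \label{thm:main}
There is $T \in \cO_\infty$ such that $\Delta_T$ is mixing, and hence hypercyclic, on $\cO_\infty$. Moreover, for every $C^*$-algebra $\cA$ the derivation $\Delta_{1 \otimes T}$ is mixing on $\cA \otimes \cO_\infty$.
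\end{thm}

\begin{proof}
By (O3) we may work in $\cB = \bigotimes_{k \geq 1} \cB_k$, where each $\cB_k$ is a copy of $\cO$. We regard the $\cB_k$ as commuting unital subalgebras of $\cB$, and we put
\begin{equation*}
\cC_k = \cB_k \otimes \cB_{k+2} \otimes \cB_{k+4} \otimes \dotsb.
\end{equation*}
Let $\bar{k} \in \{1,2\}$ have the same parity as $k$. Then $\cC_k \subset \cC_{\bar k}$, and $\cC_1$ commutes with $\cC_2$. Let $H_k,W_k \in \cB_k$ be given by Proposition~\ref{prop:expand} with $\varepsilon = 1/k$. The interval $\Sigma$ is the same for all $k$.

\emph{Step 1. Substitution.} For an entire function $F(\lambda) = \sum_n c_n\lambda^n$ with values in $\cB_k$ and for $S \in \cC_{k+2}$, let $F(S) = \sum_n c_nS^n \in \cC_k$. This depends continuously on $S$, and it is multiplicative in $F$ because $S$ commutes with $\cB_k$. Write $H_{k+2} = GHG^{-1}$, where $G,H \in \cB_{k+2}$ and $H$ is self-adjoint with spectrum $\Sigma$. The $C^*$-algebra generated by $\cB_k$ and $H$ is $C(\Sigma,\cB_k)$, so
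\begin{equation} \label{eq:calc}
\norm{F(H_{k+2})} \leq \norm{G} \norm{G^{-1}} \sup_{\lambda \in \Sigma}\norm{F(\lambda)}.
\end{equation}

We shall choose entire functions $F_k(\lambda) = \lambda + N_k(\lambda)$ with values in $\cB_k$, where some power of $N_k$ vanishes identically. By Proposition~\ref{prop:nil}, and by \eqref{eq:calc} applied to $F_k(\lambda) - H_k$,
\begin{equation} \label{eq:close}
\norm{F_k(H_{k+2}) - H_k} \text{ can be made as small as we please.}
\end{equation}
Define continuous maps $\Theta_k \colon \cC_k \to \cC_{\bar k}$ by letting $\Theta_1$ and $\Theta_2$ be the identity maps and setting $\Theta_{k+2}(S) = \Theta_k(F_k(S))$. The map $\Theta_k$ depends only on $F_1,\dotsc,F_{k-2}$. We claim that for every choice of the $F_j$ and every $S \in \cC_k$,
\begin{equation} \label{eq:jordan}
\Theta_k(S) - S \text{ is nilpotent and commutes with } S.
\end{equation}

Note first that $\Theta_k(S)$ lies in the closed algebra generated by $S$ and $\cB_1,\dotsc,\cB_{k-2}$. It therefore commutes with every element of $\cC_k$ that commutes with $S$. Now assume \eqref{eq:jordan} for $k$, let $S \in \cC_{k+2}$ and put $S' = S + N_k(S)$. The elements $S$ and $N_k(S)$ of $\cC_k$ commute with each other, hence with $S'$, and hence with $\Theta_k(S')$. Thus
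\begin{equation*}
\Theta_{k+2}(S) - S = \left( \Theta_k(S') - S' \right) + N_k(S)
\end{equation*}
is a sum of two commuting nilpotents, both of which commute with $S$. The claim follows by induction.

\emph{Step 2. Small preimages of $W_k$.} Suppose that $\Theta_k$ has been defined, and put $T_k = \Theta_k(H_k)$ and $Q_k = T_k - H_k$. By \eqref{eq:jordan} the operator $\Delta_{Q_k}$ is nilpotent and commutes with $\Delta_{H_k}$. If $\Delta_{H_k}Y = \mu Y$ with $|\mu| \geq 3$, then the finite sum
\begin{equation*}
Y_n = \sum_{j \geq 0} \binom{-n}{j} \mu^{-n-j} \Delta_{Q_k}^j(Y)
\end{equation*}
satisfies $\Delta_{T_k}^nY_n = Y$ and $\norm{Y_n} = o(2^{-n})$. Apply this to the eigenvectors in $\cB_k$ whose sum is $W_k$. We obtain an integer $a_k$ and elements $V_{k,n} \in \cC_{\bar k}$ such that
\begin{equation} \label{eq:pre}
\norm{V_{k,n}} \leq 2^{-n} \quad \text{and} \quad \Delta_{T_k}^n V_{k,n} = W_k \quad \text{for all } n \geq a_k.
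\end{equation}
We fix these as soon as $\Theta_k$ is defined, and we take $a_k > a_{k-1}$ when $k \geq 2$.

\emph{Step 3. The inductive choice.} For $k = 1,2,\dotsc$ we choose first a closed ball $D_k \subset \cC_k$ of positive radius centred at $H_k$, and then the function $F_k$, so that
\begin{enumerate}[(i)]
\item $\norm{\Delta_{\Theta_k(S)}^nV_{k,n} - 1} \leq 2/k$ whenever $S \in D_k$ and $a_k \leq n < a_{k+1}$,
\item $F_{k-2}(D_k) \subset D_{k-2}$ if $k \geq 3$,
\item for each $j<k$ of the same parity as $k$, the set
\begin{equation*}
D_{j,k} = (F_j \circ F_{j+2} \circ \dotsb \circ F_{k-2})(D_k)
\end{equation*}
has diameter at most $1/k$,
\item $F_k(H_{k+2})$ is an interior point of $D_k$.
\end{enumerate}
At stage $k$ the functions $F_1,\dotsc,F_{k-1}$ are known. Hence both $\Theta_k$ and $\Theta_{k+1}$ are defined, and both $a_k$ and $a_{k+1}$ have been fixed. This is the purpose of the interleaving. Condition (i) thus involves a known finite set of integers $n$, and at $S = H_k$ it holds with the bound $1/k$, by \eqref{eq:pre}. By continuity, and by (iv) at stage $k-2$, conditions (i)--(iii) hold if $D_k$ is small enough. Then (iv) can be arranged by \eqref{eq:close}.

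For fixed $j$ the sets $D_{j,k} \subset D_j$ decrease with $k$, and their diameters tend to zero. Their closures therefore have exactly one common point $S_j \in D_j$. By continuity $S_j = F_j(S_{j+2})$, whence $\Theta_k(S_k) = S_{\bar k}$ for all $k$. We define
\begin{equation*}
T = S_1 + S_2.
\end{equation*}

\emph{Step 4. Verification.} We check the hypotheses of Lemma~\ref{lem:criterion} for $\Delta_T$. For every $k$ we have $T = \Theta_k(S_k) + \Theta_{k+1}(S_{k+1})$. Since $\cC_1$ and $\cC_2$ commute, \eqref{eq:jordan} gives
\begin{equation*}
T = (S_k + S_{k+1}) + Q,
\end{equation*}
where $Q$ is nilpotent and commutes with $S_k + S_{k+1}$. Any $Y \in \cB_1 \otimes \dotsb \otimes \cB_{k-1}$ commutes with $S_k + S_{k+1}$. So $\Delta_T^nY = \Delta_Q^nY$, and this vanishes for large $n$. As $k$ is arbitrary, (a) follows.

For $a_k \leq n < a_{k+1}$ put $V_n = V_{k,n}$, and let $V_n = 0$ for $n<a_1$. The algebra $\cC_{\bar k}$ is invariant under $\Delta_T$, and on it $\Delta_T$ agrees with the commutator map of $S_{\bar k} = \Theta_k(S_k)$. As $S_k \in D_k$, condition (i) gives $\norm{\Delta_T^nV_n - 1} \leq 2/k$ for $a_k \leq n < a_{k+1}$. This proves (b), and so $\Delta_T$ is mixing.

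Finally let $\cA$ be any $C^*$-algebra. The multiplier $1 \otimes T$ induces a derivation of $\cA \otimes \cB$, and $\Delta_{1 \otimes T}(a \otimes Y) = a \otimes \Delta_TY$. The tensors $a \otimes Y$ with $Y$ in the generalised kernel of $\Delta_T$ span a dense subspace. Every element $Z$ of this subspace is annihilated by a power of $\Delta_{1 \otimes T}$, and by Lemma~\ref{lem:criterion} there are $Z_n \to 0$ with $\Delta_{1 \otimes T}^nZ_n \to Z$. Mixing follows as at the end of the proof of that lemma.
\end{proof}

In particular, every separable $C^*$-algebra with $\cA \cong \cA \otimes \cO_\infty$ has a hypercyclic derivation, which is inner if $\cA$ is unital. By (O3) this includes the Cuntz algebras $\cO_n$ for $2 \leq n \leq \infty$. For the unital simple algebras of the classification programme we obtain a characterisation. Recall that $\cA$ is \emph{$\cZ$-stable} if $\cA \cong \cA \otimes \cZ$, where $\cZ$ is the Jiang--Su algebra.

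\begin{cor} \label{cor:class}
Let $\cA$ be a unital, simple, separable, nuclear, $\cZ$-stable $C^*$-algebra. The following are equivalent.
\begin{enumerate}[\upshape (i)]
\item $\Delta_T$ is mixing on $\cA$ for some $T \in \cA$.
\item $\cA$ has a hypercyclic derivation.
\item $\cA$ has a derivation with dense range.
\item $\cA$ has no tracial state.
\item $\cA$ is purely infinite.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (i) implies (ii) and (ii) implies (iii). Every derivation of $\cA$ is inner, so a tracial state annihilates its range. Thus (iii) implies (iv).

R{\o}rdam~\cite{Ror04} proved that an exact $\cZ$-stable $C^*$-algebra is purely infinite if its extended traces take only the values $0$ and $\infty$. Suppose that $0<\tau(a)<\infty$ for an extended trace $\tau$ on $\cA$ and some $a \geq 0$. By simplicity $1$ is a finite sum $\sum x_i^*ax_i$, so $0<\tau(1)<\infty$ and $\cA$ has a tracial state. Hence (iv) implies (v). Finally, (v) implies (i) by (O3) and Theorem~\ref{thm:main}.
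\end{proof}

The next corollary answers the question of~\cite{GST17} on the strong operator topology.

\begin{cor} \label{cor:sot}
There are $T,S \in \mathscr{L}(\ell^2)$ such that $\{\Delta_T^n(S) : n \geq 0\}$ is dense in $\mathscr{L}(\ell^2)$ in the strong operator topology.
\end{cor}

\begin{proof}
Represent $\cO_\infty$ irreducibly on $\ell^2$. Take $T$ from Theorem~\ref{thm:main} and a hypercyclic vector $S \in \cO_\infty$ for $\Delta_T$. The norm closure of the orbit of $S$ is $\cO_\infty$, which is strongly dense in $\mathscr{L}(\ell^2)$ by the double commutant theorem.
\end{proof}

\begin{rmk}
Theorem~\ref{thm:main} also gives a commutator map with dense range on $\mathscr{L}(\ell^2) \otimes \cO_\infty$. So the obstruction in Stampfli's theorem is not caused by non-separability alone. On the other hand, by Corollary~\ref{cor:freq} none of the hypercyclic derivations obtained here is chaotic or frequently hypercyclic.
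\end{rmk}

Several questions remain. Our construction depends on commuting copies of $\cO_\infty$, which need not exist without nuclearity. Does every unital, simple, separable, purely infinite $C^*$-algebra carry a hypercyclic commutator map? Are conditions (ii) and (iv) of Corollary~\ref{cor:class} still equivalent if $\cA$ is not assumed to be simple? Lastly, does Corollary~\ref{cor:freq} extend to derivations of all separable semisimple Banach algebras?

\begin{thebibliography}{99}

\bibitem{And73}
J.~H. Anderson, \emph{Derivation ranges and the identity}, Bull. Amer. Math. Soc. \textbf{79} (1973), 705--708.

\bibitem{Atz84}
A.~Atzmon, \emph{On the existence of hyperinvariant subspaces}, J. Operator Theory \textbf{11} (1984), 3--40.

\bibitem{BES94}
H.~Bart, T.~Ehrhardt and B.~Silbermann, \emph{Zero sums of idempotents in Banach algebras}, Integral Equations Operator Theory \textbf{19} (1994), 125--134.

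\bibitem{BM09}
F.~Bayart and \'E.~Matheron, \emph{Dynamics of linear operators}, Cambridge University Press, 2009.

\bibitem{BMPP16}
J.~B\`es, Q.~Menet, A.~Peris and Y.~Puig, \emph{Recurrence properties of hypercyclic operators}, Math. Ann. \textbf{366} (2016), 545--572.

\bibitem{BM62}
A.~Beurling and P.~Malliavin, \emph{On Fourier transforms of measures with compact support}, Acta Math. \textbf{107} (1962), 291--309.

\bibitem{BMP04}
J.~Bonet, F.~Mart\'inez-Gim\'enez and A.~Peris, \emph{Universal and chaotic multipliers on spaces of operators}, J. Math. Anal. Appl. \textbf{297} (2004), 599--611.

\bibitem{BGE12}
A.~Bonilla and K.-G. Grosse-Erdmann, \emph{Frequently hypercyclic subspaces}, Monatsh. Math. \textbf{168} (2012), 305--320.

\bibitem{Cun81}
J.~Cuntz, \emph{$K$-theory for certain $C^*$-algebras}, Ann. of Math. (2) \textbf{113} (1981), 181--197.

\bibitem{Gil19}
C.~Gilmore, \emph{Dynamics of generalised derivations and elementary operators}, Complex Anal. Oper. Theory \textbf{13} (2019), 257--274; arXiv:1605.07409.

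\bibitem{GST17}
C.~Gilmore, E.~Saksman and H.-O. Tylli, \emph{Hypercyclicity properties of commutator maps}, Integral Equations Operator Theory \textbf{87} (2017), 139--155; arXiv:1609.04986.

\bibitem{GLM23}
S.~Grivaux and A.~L\'opez-Mart\'inez, \emph{Recurrence properties for linear dynamical systems: an approach via invariant measures}, J. Math. Pures Appl. \textbf{169} (2023), 155--188.

\bibitem{GEP11}
K.-G. Grosse-Erdmann and A.~Peris Manguillot, \emph{Linear chaos}, Springer, 2011.

\bibitem{Her74}
D.~A. Herrero, \emph{Normal limits of nilpotent operators}, Indiana Univ. Math. J. \textbf{23} (1974), 1097--1108.

\bibitem{KP00}
E.~Kirchberg and N.~C. Phillips, \emph{Embedding of exact $C^*$-algebras in the Cuntz algebra $\mathcal{O}_2$}, J. Reine Angew. Math. \textbf{525} (2000), 17--53.

\bibitem{MNH06}
J.~Mashreghi, F.~L. Nazarov and V.~P. Havin, \emph{Beurling--Malliavin multiplier theorem: the seventh proof}, St. Petersburg Math. J. \textbf{17} (2006), 699--744.

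\bibitem{PT67}
C.~Pearcy and D.~Topping, \emph{Sums of small numbers of idempotents}, Michigan Math. J. \textbf{14} (1967), 453--465.

\bibitem{Ror02}
M.~R{\o}rdam, \emph{Classification of nuclear, simple $C^*$-algebras}, Encyclopaedia Math. Sci. \textbf{126}, Springer, 2002, 1--145.

\bibitem{Ror04}
M.~R{\o}rdam, \emph{The stable and the real rank of $\mathcal{Z}$-absorbing $C^*$-algebras}, Internat. J. Math. \textbf{15} (2004), 1065--1084.

\bibitem{Sak71}
S.~Sakai, \emph{$C^*$-algebras and $W^*$-algebras}, Springer, 1971.

\bibitem{Sko14}
P.~Skoufranis, \emph{Normal limits of nilpotent operators in $C^*$-algebras}, J. Operator Theory \textbf{72} (2014), 135--158; arXiv:1205.3537.

\bibitem{Sta73}
J.~G. Stampfli, \emph{Derivations on $\mathcal{B}(\mathcal{H})$: the range}, Illinois J. Math. \textbf{17} (1973), 518--524.

\bibitem{Wer52}
J.~Wermer, \emph{The existence of invariant subspaces}, Duke Math. J. \textbf{19} (1952), 615--622.

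\bibitem{Zha90}
S.~Zhang, \emph{A property of purely infinite simple $C^*$-algebras}, Proc. Amer. Math. Soc. \textbf{109} (1990), 717--720.

\end{thebibliography}

\end{document}
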